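\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Wh}{Wh}

\title{Tensor Product Gamma Factors for Classical Groups over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

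\begin{document}

\begin{abstract}
We compute the gamma factors of the generalized doubling method for $G\times\GL_k$, where $G$ is a symplectic or orthogonal group over a finite field of odd order and $k$ is arbitrary. For every cuspidal representation $\pi$ of $G$ and every generic representation $\tau$ of $\GL_k$, the gamma factor is the Gauss sum of the tensor product of their Deligne--Lusztig parameters, up to an explicit power of $q$ and a constant independent of $\pi$. When $\tau$ and its dual have disjoint cuspidal supports, we evaluate it for all irreducible $\pi$, by identifying the kernel of the intertwining operator with a Braverman--Kazhdan sheaf. As an application, twists by a single $\GL_k$ of logarithmic rank determine the parameter of any irreducible representation of $G$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let us first recall what is known about the doubling method over a finite field. Fix an odd prime power $q$ and a nontrivial character $\psi$ of $\FF_q$. Let $G$ be the isometry group of a nondegenerate symmetric or alternating space $W$ of dimension $c\ge1$ over $\FF_q$, and put $n\coloneqq\lfloor c/2\rfloor$.

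The construction of Piatetski-Shapiro and Rallis \cite{PR}, brought to finite fields by Chang \cite{Ch}, starts from a character $\chi$ of $\FF_q^\times$ and induces it from the Siegel parabolic of a group containing $G\times G$. An intertwining operator on this induced representation then attaches a gamma factor to an irreducible representation $\pi$ of $G$, generic or not. Elber and Lheem \cite{EL} diagonalize the operator. Girsch, Yost-Wolff, and Zelingher \cite{GZ,YZ} evaluate the gamma factor when $\chi^2\ne1$, and also when $\chi^2=1$ and $\pi$ is a cuspidal representation attached to a character in general position.

These results concern twists by $\GL_1$, whereas converse theorems and functoriality call for twists by $\GL_k$. Over local and global fields, such twists are supplied by the generalized doubling method of Cai, Friedberg, Ginzburg, and Kaplan \cite{CFGK,CFK}. Its explicit computation is proposed as a further goal in \cite{GZ}. Over finite fields of large characteristic, Hou \cite{Hou} decomposes the underlying module for cuspidal twists with $k>n$. We know of no evaluation of the finite field gamma factors for $k\ge2$, and the purpose of this paper is to give one for all $k$.

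The construction is as follows. A generic irreducible representation $\tau$ of $\GL_k(\FF_q)$ has a Speh representation $\rho$ of $\GL_{kc}(\FF_q)$. We induce $\rho$ from the Siegel parabolic $P$ of a classical group $H\subseteq\GL_{2kc}(\FF_q)$, and we let
\[M\colon\Ind_P^H\rho\to\Ind_P^H\rho^*\]
be the standard intertwining operator, where $\rho^*$ is dual to $\rho$. Each irreducible $\pi$ gives $\End(\pi)$-valued zeta functions $Z$ and $Z^*$ on these two spaces. On a suitable subspace, on which $Z$ is surjective, one has
\begin{equation}\label{eq:fe}
Z^*(Mf)=\pi(-1)^k\,\Gamma(\pi\times\tau)\,Z(f)
\end{equation}
for a scalar $\Gamma(\pi\times\tau)$. We say that \emph{the functional equation holds} if \eqref{eq:fe} is true for all $f$.

Deligne--Lusztig theory attaches to $\pi$ and $\tau$ multisets $\phi_\pi$ and $\phi_\tau$, of sizes $2n$ and $k$, consisting of multiplicative characters of extensions of $\FF_q$. Write $\phi_\pi\otimes\phi_\tau$ for the multiset of pairwise products. For such a multiset $\phi$, let $\eps(\phi)$ be the product of normalized Gauss sums over its Frobenius orbits, and let $m(\phi)$ be the multiplicity of the trivial character; see Section~\ref{ss:param}. Our first result is Theorem~\ref{thm:cuspidal}.

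\begin{theorem}\label{thm:A}
For every generic $\tau$, there is a constant $\kappa(\tau)\ne0$ with the following property. For every irreducible cuspidal $\pi$, the functional equation holds, and
\[\Gamma(\pi\times\tau)=\kappa(\tau)\,q^{m(\phi_\pi\otimes\phi_\tau)}\,\eps(\phi_\pi\otimes\phi_\tau).\]
\end{theorem}

For most $\tau$, we can drop the cuspidality of $\pi$. Call $\tau$ \emph{unlinked} if $\phi_\tau$ and $\phi_\tau^{-1}$ are disjoint. For $k=1$ this is the condition $\chi^2\ne1$, and it holds for every cuspidal $\tau$ which is not self-dual. The following is Theorem~\ref{thm:kernel}.

\begin{theorem}\label{thm:B}
Suppose $\tau$ is unlinked. There is a constant $\kappa(\tau)$ of absolute value $1$ such that
\[\Gamma(\pi\times\tau)=\kappa(\tau)\,\eps(\phi_\pi\otimes\phi_\tau)\]
for every irreducible $\pi$. The functional equation holds if and only if $\phi_\pi$ and $\phi_\tau$ are disjoint.
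\end{theorem}

\begin{remark}
The constant $\kappa(\tau)$ also depends on $W$, on $\psi$, and on how $M$, $Z$, and $Z^*$ are scaled. We do not give it in closed form. For unlinked $\tau$, one can remove it by normalizing at the trivial representation, which yields the exact identity
\[\eps(\phi_\tau)^{2n}\,\frac{\Gamma(\pi\times\tau)}{\Gamma(1\times\tau)}=\eps(\phi_\pi\otimes\phi_\tau).\]
We make no claim when $\pi$ is not cuspidal and $\tau$ is not unlinked.
\end{remark}

When $\tau$ is a principal series, multiplicativity reduces Theorem~\ref{thm:B} to $k=1$ for most $\pi$. The difficulty is that a cuspidal $\tau$ admits no such reduction, although it does become a principal series over an extension field. To descend from the extension, we view $\Gamma(\pi\times\tau)$ as the Fourier transform of a class function $K$ on $G$, and we show that $K$ is the trace function of a pure perverse sheaf. Agreement for most $\pi$ over large extensions then forces this sheaf to be a $\gamma$-sheaf of the kind introduced by Braverman and Kazhdan \cite{BK}. This gives the formula over $\FF_q$, for every $\pi$. A link between doubling and $\gamma$-sheaves is asked for in \cite{YZ} when $k=1$.

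Purity fails for self-dual $\tau$. In that case, as in \cite{EL}, the induced representation is reducible and $M$ has several eigenvalues. We determine which of them belongs to a given $\pi$ in Proposition~\ref{prop:spectrum} and Theorem~\ref{thm:location}.

\begin{theorem}\label{thm:C}
Let $\tau$ be cuspidal and self-dual with $k\ge2$, and set $q_0\coloneqq q^{k/2}$. Then $\Ind_P^H\rho$ is a sum of distinct irreducible representations indexed by $0\le j\le c$, on which $M$ has eigenvalues proportional to
\[(-1)^jq_0^{(c-j)^2+j(j-1)}.\]
The zeta function of a cuspidal $\pi$ is nonzero on exactly one of them. Its index $j$ is the one for which $(c-2j)(c-2j+1)/2$ is the multiplicity of $\phi_\tau$ in $\phi_\pi$.
\end{theorem}

Finally, Theorem~\ref{thm:B} gives a converse theorem with no genericity or cuspidality hypothesis, which is Corollary~\ref{cor:converse}. Whether doubling gamma factors determine Lusztig series is asked in \cite{YZ}. For generic cuspidal representations, converse theorems using Rankin--Selberg gamma factors are proved in \cite{LZ}, and related statements about Gauss sums appear in \cite{NZ}.

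\begin{theorem}
Fix one $k$ with $q^k\ge(2n+9)^2$. Two irreducible representations $\pi$ and $\pi'$ of $G$ satisfy $\phi_\pi=\phi_{\pi'}$ if and only if $\Gamma(\pi\times\tau)=\Gamma(\pi'\times\tau)$ for every cuspidal $\tau$ of $\GL_k(\FF_q)$ which is not self-dual.
\end{theorem}

\subsection{Layout}
Section~\ref{sec:setup} constructs the gamma factor and proves multiplicity one and multiplicativity. Section~\ref{sec:kernel} computes the kernel $K$ for unlinked $\tau$ and deduces the converse theorem. Section~\ref{sec:selfdual} treats self-dual $\tau$ and completes the proof of Theorem~\ref{thm:A}.

\section{The Doubling Set-Up}\label{sec:setup}
This section defines the gamma factor and establishes its formal properties. We write $\FF\coloneqq\FF_q$ and use one letter for an algebraic group and its rational points. Representations are complex and carry invariant inner products.

Sheaves are $\ell$-adic, and we fix an isomorphism $\overline{\mathbb Q}_\ell\cong\CC$. The Artin--Schreier and Kummer sheaves are denoted $\mc L_\psi$ and $\mc L_\chi$. We will often use the following \emph{vanishing principle}. If a complex is equivariant for a group action against a multiplicative local system of rank one, then its stalk vanishes at any point whose stabilizer contains a connected subgroup on which the local system is nontrivial.

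\subsection{Parameters and Gauss Sums}\label{ss:param}
Let $\Theta$ be the direct limit of the character groups of the $\FF_{q^a}^\times$ along the norm maps. A \emph{parameter} is a finite multiset in $\Theta$ stable under $\alpha\mapsto\alpha^q$. Suppose $A$ is a product of $r$ finite extensions of $\FF$. A character $\beta$ of $A^\times$ defines a parameter $[\beta]$, to which a factor $\FF_{q^a}$ with character $\alpha$ contributes $\alpha,\alpha^q,\ldots,\alpha^{q^{a-1}}$. Every parameter has this form. We set
\[\eps([\beta])\coloneqq(-1)^r|A|^{-1/2}\sum_{x\in A^\times}\beta(x)^{-1}\psi(\Tr x)\qquad\text{and}\qquad\eps^*(\phi)\coloneqq q^{m(\phi)}\eps(\phi).\]
These are well-defined by the Hasse--Davenport relation. They are multiplicative for unions of parameters, and $|\eps(\phi)|=q^{-m(\phi)/2}$. The parameter $[\beta]\otimes[\beta']$ comes from the character $(\beta\circ\Nm)(\beta'\circ\Nm)$ of $(A\otimes A')^\times$.

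A generic $\tau$ is determined by its cuspidal support $\tau_1,\ldots,\tau_r$, and each $\tau_i$ corresponds to a regular character $\theta_i$ of some $\FF_{q^{k_i}}^\times$. Throughout, we write $B\coloneqq\prod\FF_{q^{k_i}}$ and $\theta\coloneqq\prod\theta_i$, and
\[\phi_\tau\coloneqq[\theta]=\{\chi_1,\ldots,\chi_k\}.\]
A \emph{splitting field} is a finite extension of $\FF$ containing every $\FF_{q^{k_i}}$.

A maximal torus of the identity component $G^\circ$ has the form $T=\{t\in A^\times:t\bar t=1\}$. Here $A$ has dimension $2n$ and is a product of quadratic \'etale algebras over finite extensions of $\FF$, and $W\cong A$ or $W\cong A\oplus\FF$ as a $T$-module. The split rank $\rk T$ counts the quadratic algebras which are not fields. For a character $\eta$ of $T$, put $\widetilde\eta(x)\coloneqq\eta(x/\bar x)$. We define
\[\phi_\pi\coloneqq[\widetilde\eta]\quad\text{whenever a constituent of $\pi|_{G^\circ}$ occurs in $R_T\eta$}.\]
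This is well-defined by the disjointness theorem of \cite{DL}, and $\phi_\pi^{-1}=\phi_\pi$. It records the geometric Lusztig series of $\pi|_{G^\circ}$ up to conjugation by $G$. For symplectic groups, we have omitted the eigenvalue $1$ which is always present in the dual group; including it would only change $\kappa(\tau)$.

Given a function $\gamma$ on parameters, put
\[\Phi_\gamma\coloneqq\frac1{|G|}\sum_\pi\gamma(\phi_\pi)(\dim\pi)\tr\pi.\]
This is supported on $G^\circ$. Let $\mathsf W$ be the Weyl group of $G^\circ$, and let $\nu$ be the number of positive roots. The expansion of the regular character and the dimension formula in \cite[Section~7]{DL} give
\begin{align}
\Phi_\gamma&=\frac{q^{-\nu}}{|\mathsf W|}\sum_{w\in\mathsf W}\frac{(-1)^{\rk G+\rk T_w}}{|T_w|}\sum_\eta\gamma([\widetilde\eta])R_{T_w}\eta,\label{eq:phi}\\
\langle\Phi_\gamma,R_T\eta\rangle_{G^\circ}&=(-1)^{\rk G+\rk T}q^{-\nu}|T|^{-1}\gamma([\widetilde\eta]).\label{eq:phipair}
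\end{align}
In particular, $\Phi_\gamma$ is \emph{uniform}, meaning that it is a combination of the $R_T\eta$.

For an isotropic subspace $\ell$, let $U(\ell)$ be the group of isometries acting trivially on $\ell$ and on $\ell^\perp/\ell$. We call $\pi$ \emph{cuspidal} if it has no nonzero $U(\ell)$-fixed vector for any $\ell\ne0$. The constituents of such a $\pi$ occur in $R_T\eta$ only when $\rk T=0$. In particular, each Frobenius orbit in $\phi_\pi$ is then stable under inversion.

\subsection{Groups and Flags}\label{ss:flags}
We use a coordinate-free form of the construction in \cite{CFGK}, similar to that of \cite{Cai}. Let $b\in\{c,c+1\}$, where the second value is needed only in Section~\ref{sec:selfdual}. Let $W'$ be the orthogonal sum of $W$, with its form negated, and a split space of dimension $2k(b-c)$. Take copies $W_i$ of $W$ for $|i|<k$, and set
\[V\coloneqq W'\oplus\bigoplus_{|i|<k}W_i.\]
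We pair $W_i$ with $W_{-i}$ by $(-1)^i$ times the form of $W$, and we make $W'$ orthogonal to all $W_i$. Thus $V$ is split of dimension $2kb$. Let $H$ be its isometry group.

Grade $V$ by placing $W_i$ in degree $i$ and $W'$ in degree $0$. Define $e\in\operatorname{Lie}H$ to be the identity map $W_i\to W_{i-1}$ for $i>1-k$ and to vanish on $W_{1-k}$ and $W'$. Put
\[N\coloneqq\{u\in H:(u-1)V_{\ge i}\subseteq V_{\ge i+1}\text{ for all }i\}\qquad\text{and}\qquad\lambda(u)\coloneqq\tfrac12\tr(eu).\]
Then $\lambda\colon N\to\mathbb G_a$ is a homomorphism, and we write $\psi_N\coloneqq\psi\circ\lambda$. Let $G_1$ be the copy of $G$ acting on all $W_i$ at once, and let $G_2$ be the isometry group of $W'$. Both normalize $N$ and preserve $\lambda$. When $b=c$, we identify $G$ with $G_2$.

A Lagrangian $L\subseteq V$ with $L\cap V_{\ge1}=0$ determines a Lagrangian $\Lambda(L)\subseteq V_0=W_0\oplus W'$, namely the image of $L\cap V_{\ge0}$. Such an $L$ contains an isotropic complement to $V_{\ge0}$, and $N$ permutes these complements transitively. Hence the $N$-orbits of such $L$ are represented without repetition by
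\[L_\Lambda\coloneqq\Lambda\oplus V_{<0}.\]
Restriction to $L_\Lambda$ identifies $N_\Lambda\coloneqq\Stab_N(L_\Lambda)$ with $1+\mf a$, where $\mf a$ is spanned by the endomorphisms of $L_\Lambda$ of positive degree. Under this identification, $\lambda(1+y)=\tr(ey)$, with the trace taken on $L_\Lambda$.

By a \emph{flag} we mean an isotropic chain $x=(X_1\subseteq\cdots\subseteq X_k)$ over $\overline\FF$ with $\dim X_j=jb$. We call $x$ \emph{relevant} if $\lambda$ vanishes on $\Stab_N(x)$. The Cayley transform $y\mapsto(1+y/2)(1-y/2)^{-1}$ identifies $\Stab_N(x)$ with a vector space, on which $\lambda$ is the linear form $\frac12\tr(ey)$. So if $x$ is not relevant, then $\lambda^*\mc L_\psi$ is nontrivial on the connected group $\Stab_N(x)$.

When $b=c$, let $\Delta\subseteq W_0\oplus W'$ be the diagonal. Let $x_0$ be the flag with $X_j=V_{\le j-k}$ for $j<k$ and $X_k=L_\Delta$. Its stabilizer in $N$ is trivial.

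\begin{lemma}\label{lem:relevant}
Let $x$ be a relevant flag.
\begin{enumerate}
\item[(a)] We have $X_k\cap V_{\ge1}=0$.
\item[(b)] If $b=c$ and $\Lambda(X_k)=\Delta$, then $x\in Nx_0$.
\item[(c)] If $b=c$ and $x$ lies in the closure of $Nx_0$, then $x\in Nx_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mf q$ be the Lie algebra of $\Stab_H(x)$, and let $\mf n\coloneqq\operatorname{Lie}N$. With respect to the trace form, relevance says that $e\in(\mf n\cap\mf q)^\perp=\mf n^\perp+\mf q^\perp$. Now $\mf n^\perp$ is the stabilizer of the filtration $V_{\ge i}$, and $\mf q^\perp$ is the nilradical of $\mf q$. So there is some $y$ such that $y^jX_j=0$ for all $j$ and $y-e$ preserves the filtration. It follows that $e^j$ kills the lowest homogeneous component of every vector in $X_j$.

Because $e^k$ is injective on $V_{\ge1}$, we get (a). For (b), we may translate by $N$ so that $X_k=L_\Delta$. For $j<k$, the map $e^j$ is injective on $L_\Delta\cap V_{>j-k}$, so $X_j\cap V_{>j-k}=0$. Thus $x$ is opposite to the filtration of $L_\Delta$ by degree, which means $x\in N_\Delta x_0$. Lastly, $L\mapsto\Lambda(L)$ is a morphism on the open set $L\cap V_{\ge1}=0$, so (c) follows from (a) and (b).
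\end{proof}

\subsection{Speh Representations}\label{ss:speh}
We first recall geometric induction. Let $\mc G$ be a connected reductive group over $\FF$ with Cartan torus $T$, Weyl group $\mathsf W$, and $\nu$ positive roots. For a complex $\mc F$ on $T$, let $\Ind\mc F$ be its pullback to the Grothendieck--Springer resolution, pushed forward to $\mc G$, without any shift. We need two facts.
\begin{enumerate}
\item[(I1)] There are compatible isomorphisms $\Ind\mc F\cong\Ind w^*\mc F$ for $w\in\mathsf W$. If $\mc F$ is defined over $\FF$ on the twisted torus $T_w$ and has trace function $f$, then $\Ind\mc F$ inherits an $\FF$-structure with trace function $R_{T_w}f$.
\item[(I2)] The functor $\Ind$ preserves purity and weight, and $\Ind[2\nu]$ preserves perversity.
\end{enumerate}
For Kummer sheaves, (I1) is due to Lusztig \cite{Lu90} and, for all $q$, to Shoji \cite[Theorem~5.5]{Sh}. The general case follows because $\Ind$ is given by a $\mathsf W$-equivariant kernel on $\mc G\times T$ and characters span the functions on $T_w$; see also \cite{BK,LL}. In (I2), purity comes from \cite{De} and perversity from \cite{BY}.

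The \emph{Speh representation} $\rho=\rho_b(\tau)$ is the representation of $\GL_{kb}(\FF)$ with character
\[\pm R_{\GL_b(B)}^{\GL_{kb}}(\theta\circ\det).\]
For cuspidal $\tau$, it is the irreducible constituent of smallest dimension in the $b$-fold parabolic induction $\tau\times\cdots\times\tau$, and it corresponds to the index character of the Hecke algebra of $S_b$. In general, $\rho=\rho_b(\tau_1)\times\cdots\times\rho_b(\tau_r)$, which may be reducible.

Consider the pairs $(g,x)$, where $x$ is a flag in $\overline\FF^{kb}$ with $k$ steps of dimension $b$ and $g\in\GL_{kb}$ fixes $x$. They carry the local system
\[\mc L_\chi\coloneqq\bigotimes_j\mc L_{\chi_j}\big(\det(g|X_j/X_{j-1})\big).\]
Let $\mc C$ be its pushforward to $\GL_{kb}$. This is the $S_b^k$-invariant part of the induction of a Kummer sheaf from the maximal torus. So by (I1), $\mc C$ has an $\FF$-structure with trace function $\pm\tr\rho$, which becomes the evident one over a splitting field.

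Any $\FF$-space $L$ of dimension $kb$ has a space $\rho(L)$, obtained from $\rho$ by transport of structure and functorial for isomorphisms.

\begin{lemma}\label{lem:criterion}
Let a connected unipotent $\FF$-group $R$ act linearly on $L$, and let $h\colon R\to\mathbb G_a$ be a homomorphism. If $\rho(L)$ contains the character $\psi\circ h$ of $R$, then $H_c^*(\Stab_R(x),h^*\mc L_{\psi^{-1}})\ne0$ for some flag $x$ in $L\otimes\overline\FF$.
\end{lemma}
\begin{proof}
The multiplicity is $|R|^{-1}\sum_r\psi(-h(r))\tr\rho(r)$. The sheaf $\mc L_\chi$ is trivial over unipotent elements. So up to sign, the sum is the trace of a Frobenius operator on
\[H_c^*\big(\{(r,x):rx=x\},h^*\mc L_{\psi^{-1}}\big).\]
Now project to the variety of flags.
\end{proof}

For a Lagrangian $L\subseteq V$, let $\Wh(L)\subseteq\rho(L)$ be the $\psi_N$-eigenspace of $\Stab_N(L)$.

\begin{corollary}\label{cor:wh}
If $L\cap V_{\ge1}\ne0$, then $\Wh(L)=0$. If $b=c$, then $\Wh(L_\Delta)$ is a line.
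\end{corollary}
\begin{proof}
The first claim follows from Lemmas~\ref{lem:relevant}(a) and~\ref{lem:criterion}. For the second, Lemma~\ref{lem:relevant}(b) shows that only the pairs $(1,x)$ with $x\in N_\Delta x_0$ contribute to the cohomology above. They form an affine space of dimension $\dim N_\Delta$, so the trace has absolute value $|N_\Delta|$.
\end{proof}

\subsection{The Intertwining Operator and Its Kernel}\label{ss:operator}
Let $P\subseteq H$ be the stabilizer of a Lagrangian, with unipotent radical $U$. We realize $\Ind_P^H\rho$ as
\[I(\rho)\coloneqq\bigoplus_{L\subseteq V\text{ Lagrangian}}\rho(L).\]
Set $\rho^*(L)\coloneqq\rho(L^\vee)$, which is the Speh representation of $\tau^\vee$. For transversal Lagrangians $L$ and $L'$, the isomorphism $L\to L'^\vee$ given by $v\mapsto\langle v,\cdot\rangle$ induces $\rho(L)\to\rho^*(L')$. We define
\[M\colon I(\rho)\to I(\rho^*)\]
as $|U|^{-1/2}$ times the sum of these maps. This is the standard intertwining operator, so it is invertible \cite{HL94}.

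\begin{lemma}\label{lem:unitary}
If $\tau$ is unlinked, then $M$ is unitary.
\end{lemma}
\begin{proof}
Consider the component $\rho(L)\to\rho(L')$ of an $H$-endomorphism of $I(\rho)$. By Mackey theory, it factors through the Jacquet modules along $L\cap L'$ and is equivariant for $\GL(L/(L\cap L'))$. The spaces $L/(L\cap L')$ and $L'/(L\cap L')$ are dual, so the two cuspidal supports are drawn from $\phi_\tau$ and from $\phi_\tau^{-1}$. Hence the component vanishes unless $L=L'$. Now apply this to $M^\dagger M$. Its diagonal components are the identity, because exactly $|U|$ Lagrangians are transversal to a given one.
\end{proof}

Let $J\subseteq I(\rho)$ be the $\psi_N$-eigenspace of $N$. By Corollary~\ref{cor:wh},
\[J=\bigoplus_\Lambda J_\Lambda,\qquad J_\Lambda\cong\Wh(L_\Lambda),\]
where $J_\Lambda$ is the part supported on $NL_\Lambda$. We call $\Lambda$ \emph{open} if $\Lambda\cap W_0=0$.

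For the rest of this subsection, take $b=c$. The open Lagrangians are then the graphs $g\Delta$ for $g\in G$. Choose a unit vector $v\in\Wh(L_\Delta)$, and define the orthonormal vectors
\[\delta_g\coloneqq[N:N_\Delta]^{-1/2}\sum_{u\in N/N_\Delta}\psi_N(u)^{-1}guv\in J_{g\Delta}.\]
A star will mark the corresponding objects for $\rho^*$. To fix $v^*$, choose an isomorphism $\iota\colon L_\Delta^\vee\to L_\Delta$ which commutes with the diagonal copy of $G$ in $G_1\times G_2$, carries $-e^\vee$ to $e$, and carries the dual of the degree $-i$ part to the degree $i+1-k$ part. The form of $W$, taken with alternating signs, provides one. For $p\in\GL(L_\Delta)$, write $p^\sharp\coloneqq\iota(p^\vee)^{-1}\iota^{-1}$. Then $\sharp$ preserves $N_\Delta$, the homomorphism $\lambda$ on it, and the stabilizer of $x_0$. In particular, we may take $v^*\coloneqq\iota^{-1}v$.

Put $z\coloneqq(-1)^k\in G$. The \emph{zeta function} and the \emph{doubling kernel} are
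\[Z(f)\coloneqq\sum_{g\in G}\langle f,\delta_g\rangle\pi(g)\qquad\text{and}\qquad K(g)\coloneqq\langle M\delta_{zg},\delta_1^*\rangle.\]
The first is the finite analogue of the local integral of \cite{CFGK}. For $h\in H$, define $C(h)\in\End(L_\Delta)$ by $C(h)y\coloneqq\iota(\langle hy,\cdot\rangle)$. It is invertible exactly when $hL_\Delta\cap L_\Delta=0$, and
\begin{equation}\label{eq:C}
C(p_1hp_2)=p_1^\sharp C(h)p_2\qquad\text{for }p_1,p_2\in\Stab_H(L_\Delta).
\end{equation}

\begin{lemma}\label{lem:K}
Extend $\tr\rho$ by zero to $\End(L_\Delta)$. Then
\[K(g)=\frac1{|U|^{1/2}|N_\Delta|}\sum_{u\in N}\psi_N(u)^{-1}\tr\rho(C(zgu)).\]
In particular, $K$ is a class function supported on $G^\circ$.
\end{lemma}
\begin{proof}
By definition, $\langle Mhv,v^*\rangle=|U|^{-1/2}\langle\rho(C(h))v,v\rangle$ if $C(h)$ is invertible, and it vanishes otherwise. Also, $\langle f,\delta_1^*\rangle=[N:N_\Delta]^{1/2}\langle f,v^*\rangle$ for $f\in J^*$. This gives the formula with the matrix coefficient at $v$ in place of the trace. The two versions agree, because averaging over $N_\Delta$ against $\psi_N^{-1}$ is the projection onto $\CC v$.

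Conjugating by the diagonal copy of $G$ shows that $K$ is a class function. In the orthogonal case, $hL_\Delta\cap L_\Delta=0$ forces $\det h=(-1)^{kc}=\det z$, which gives the support.
\end{proof}

We can now define the \emph{gamma factor} of any irreducible $\pi$ by
\[\sum_{g\in G}K(g)\pi(g^{-1})=\Gamma(\pi\times\tau)\cdot\mathrm{id}.\]
Let $J_\pi$ be the $\pi$-isotypic part of the span of the $\delta_g$ under $G_2$. The map $Z$ vanishes on $J_\pi^\perp$, and on $J_\pi$ it is a multiple of an isometry onto $\End(\pi)$.

\begin{lemma}\label{lem:fe}
Equation \eqref{eq:fe} holds for $f\in J_\pi$. If $\tau$ is unlinked, then $|\Gamma(\pi\times\tau)|\le1$, and the following are equivalent: $|\Gamma(\pi\times\tau)|=1$; $MJ_\pi=J_\pi^*$; the functional equation holds.
\end{lemma}
\begin{proof}
We have $\langle M\delta_g,\delta_h^*\rangle=K(zh^{-1}g)$. So for $f=\sum a_g\delta_g\in J_\pi$, the orthogonal projection of $Mf$ to the span of the $\delta_g^*$ is $\pi(z)\Gamma(\pi\times\tau)\sum a_g\delta_g^*$. This proves the first claim.

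Suppose $M$ is unitary. The same formula gives the bound and the equivalence of the first two conditions. These imply $MJ_\pi^\perp=(J_\pi^*)^\perp$, and hence the functional equation. Conversely, $Z^*M$ and $Z$ have the same operator norm, so the functional equation forces $|\Gamma(\pi\times\tau)|=1$.
\end{proof}

\subsection{Multiplicity One}
We next show that the Lagrangians which are not open are invisible to cuspidal representations. Over local and global fields, such statements are proved by root exchange \cite{CFGK,GS,GK,Hou}. Lemma~\ref{lem:criterion} gives a short proof for all odd $q$. Both values of $b$ are allowed in the next lemma.

\begin{lemma}\label{lem:boundary}
Let $\Lambda\subseteq V_0$ be a Lagrangian, and set $\ell_1\coloneqq\Lambda\cap W_0$ and $\ell_2\coloneqq\Lambda\cap W'$.
\begin{enumerate}
\item[(a)] The subgroup $U(\ell_1)\times U(\ell_2)$ of $G_1\times G_2$ acts trivially on $J_\Lambda$.
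\item[(b)] The subgroup $1+\Hom(L_\Lambda/\ell_2,\ell_2)$ of $\GL(L_\Lambda)$ acts trivially on $\Wh(L_\Lambda)$.
\item[(c)] If $b=c$, then the diagonal copy of $G^\circ$ acts trivially on $J_\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $k=1$, the representation $\rho$ is a character of the determinant and everything is clear. So take $k\ge2$. The projection $p\colon\Lambda\to W$ has kernel $\ell_2$ and image $D\coloneqq\ell_1^\perp$. Given $\beta\colon W\to\Lambda$, let $s\in\End(L_\Lambda)$ act by $\beta p$ on $\Lambda$ and by $p\beta$ on each $W_{-i}$. Then $s$ commutes with $e$, so it preserves $\lambda$. We claim that if $s^2=0$, then $1+s$ acts trivially on $\Wh(L_\Lambda)$.

Suppose the character $1+ts\mapsto\psi(\alpha t)$ occurs in $\Wh(L_\Lambda)$, where $\alpha\in\FF$. We apply Lemma~\ref{lem:criterion} to $R=1+\FF s+\mf a$ and to the homomorphism
\[h(1+ts+y')=\alpha t+\tr(e(1-ts)y').\]
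We obtain a flag $x$ such that $h^*\mc L_\psi$ is trivial on $\Stab_R(x)$, which is a linear subspace in the coordinates $(t,y')$. As $h$ has degree at most $2$ and $q$ is odd, $h$ vanishes on this subspace, and hence so does its linear part. By trace duality, some $y$ in the nilradical of the stabilizer of $x$ in $\End(L_\Lambda)$ satisfies
\[\tr(ys)=\alpha\qquad\text{and}\qquad\tr(yy')=\tr(ey')\quad\text{for }y'\in\mf a.\]
Thus $y^k=0$, and $y$ is the sum of $e$, a term $y_0$ of degree zero, and terms of positive degree. Let $y_\Lambda$ be the component of $y_0$ on $\Lambda$, and let $y_W\in\End(W)$ be the sum of its components on the $W_{-i}$. The part of $y^k$ of degree $1-k$ is $py_\Lambda+y_Wp$, so this vanishes. Therefore
\[\alpha=\tr(y_\Lambda\beta p)+\tr(y_Wp\beta)=\tr((py_\Lambda+y_Wp)\beta)=0,\]
which proves the claim.

Now write $\Lambda=\ell_2\oplus D$ and $W=D\oplus D'$. Let $\beta$ run through $\Hom(D,\ell_2)$, through $\Hom(D',D)$, and through the multiples of off-diagonal matrix units in $\End(D)$. The resulting elements $1+s$ generate all pairs in $\GL(\Lambda)\times\GL(W)$ which are compatible with $p$, act trivially on $\ell_2$ and $W/D$, and have determinant $1$ on $D$. This proves (a) and (c). For (b), it remains to note that $\Hom(V_{<0},\ell_2)\subseteq\mf a$, and that $\lambda$ vanishes there because $e\ell_2=0$.
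\end{proof}

\begin{proposition}\label{prop:multone}
Take $b=c$, and let $\pi$ be cuspidal. Then $J_\pi$ is the whole $\pi$-isotypic part of $J$. As a representation of $G_1\times G_2$, it is $\pi_1\otimes\pi$ with $\pi_1$ irreducible and cuspidal. Moreover, $MJ_\pi=J_\pi^*$, and the functional equation holds.
\end{proposition}
\begin{proof}
When $b=c$, we have $\dim\ell_1=\dim\ell_2$. So by Lemma~\ref{lem:boundary}(a), the $J_\Lambda$ with $\Lambda$ not open are orthogonal to every cuspidal $G_2$-subrepresentation. By part (c), $G_1$ acts on the span of the $\delta_g$ by right translation, twisted by a character of $G/G^\circ$. Thus $\pi_1$ is a twist of $\pi^\vee$ by such a character.

It follows that $J_\pi$ and $J_\pi^*$ are the $\pi\otimes\psi_N$-isotypic parts of $I(\rho)$ and $I(\rho^*)$ for the group $G_2N$. So $M$ matches them and matches their complements. We conclude by Lemma~\ref{lem:fe}.
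\end{proof}

\subsection{Multiplicativity}
The last formal property is a finite version of the multiplicativity in $\tau$ from \cite{CFK}. We take $b=c$ from now until Section~\ref{sec:selfdual}.

\begin{proposition}\label{prop:mult}
Suppose $\phi_\tau$ is the union of $\phi_{\tau'}$ and $\phi_{\tau''}$. There is a constant $\kappa\ne0$ with the following property. If $\pi$ satisfies $MJ_\pi=J_\pi^*$ for both $\tau'$ and $\tau''$, then it does so for $\tau$, and
\[\Gamma(\pi\times\tau)=\kappa\,\Gamma(\pi\times\tau')\Gamma(\pi\times\tau'').\]
If $\tau$ is unlinked, then $|\kappa|=1$.
\end{proposition}
\begin{proof}
Write $k=k'+k''$ and $\rho=\rho'\times\rho''$. Then
\[I(\rho)=\bigoplus_{X\subseteq L}\rho'(X)\otimes\rho''(L/X),\]
where $\dim X=k'c$. For $L'$ transversal to $L$, put $X'\coloneqq L'\cap X^\perp$ and $L_1\coloneqq X\oplus X'$. This identifies the choices of $L'$ with the chains
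\[(X,L),\quad(X,L_1),\quad(X',L_1),\quad(X',L')\]
in which $L_1/X$ is transversal to $L/X$, the space $X'$ is a complement to $X$ in $L_1$, and $L'/X'$ is transversal to $L_1/X'$. Accordingly, $M$ factors as
\[I(\rho'\times\rho'')\xrightarrow{M_1}I(\rho'\times\rho''^*)\xrightarrow{M_2}I(\rho''^*\times\rho')\xrightarrow{M_3}I(\rho''^*\times\rho'^*).\]
Here $M_1$ applies the operator $M$ for $\rho''$ on each $X^\perp/X$, and $M_3$ does the same for $\rho'$. The map $M_2$ is induced by a map of $\GL_{kc}$-representations. It is invertible because the other three operators are. It preserves each $L$, so it carries each $\delta_g$ to the same nonzero multiple of $\delta_g$.

To understand $M_1$, take $X=V_{\le k'-k}$. Then $X^\perp/X$ is the space $V$ built with $k''$ in place of $k$. The group $\Stab_N(X)$ is the product of the group $N$ for this smaller space and the group $1+\mf a$ acting on $X$, compatibly with $\lambda$. By Corollary~\ref{cor:wh}, the latter group has a one-dimensional eigenspace in $\rho'(X)$. So the part of $J$ supported on $NX$ is $G_2$-equivariantly isomorphic to the space $J$ for $\rho''$. This isomorphism turns $M_1$ into the operator $M$ for $\rho''$. Comparing supports shows that it matches the vectors $\delta_g$ up to a common scalar.

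Thus $M_1$ preserves the spaces $J_\pi$, and in the coordinates $\delta_g$ it acts by a fixed nonzero multiple of $\pi(-1)^{k''}\Gamma(\pi\times\tau'')$. The same argument applies to $M_3$, and composing gives the formula. If $\tau$ is unlinked, then $M$, $M_1$, and $M_3$ are unitary. Hence so is $M_2$, and all the constants have absolute value $1$.
\end{proof}

\section{Computation of the Doubling Kernel}\label{sec:kernel}
Write $\Phi_\tau$ for the function $\Phi_\gamma$ with $\gamma(\phi)=\eps(\phi\otimes\phi_\tau)$. The goal of this section is to show that $K$ is a multiple of $\Phi_\tau$ whenever $\tau$ is unlinked.

\subsection{Twists by \texorpdfstring{$\GL_1$}{GL(1)}}
For $k=1$ and $\tau=\chi$, we have $\dim U=\dim G$. With $\iota$ given by the form of $W$, Lemma~\ref{lem:K} reads
\begin{equation}\label{eq:jacobi}
K(g)=q^{-\dim G/2}\chi(\det(1+g)),
\end{equation}
where $\chi(0)\coloneqq0$. Part (a) below is the main theorem of \cite{YZ}, and part (b) is shown in \cite{GZ} for representations in general position. We include the proof in order to fix our conventions.

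\begin{proposition}\label{prop:k1}
Let $\chi$ be a character of $\FF^\times$.
\begin{enumerate}
\item[(a)] If $\chi^2\ne1$, then $\Gamma(\pi\times\chi)=\kappa\,\eps(\phi_\pi\otimes[\chi])$ for all irreducible $\pi$, where $|\kappa|=1$.
\item[(b)] If $\chi^2=1$, then $\Gamma(\pi\times\chi)=\kappa\,\eps^*(\phi_\pi\otimes[\chi])$ for all cuspidal $\pi$, where $\kappa\ne0$.
\end{enumerate}
In both cases, $\kappa$ is independent of $\pi$.
\end{proposition}
\begin{proof}
The value $K(g)$ depends only on the semisimple part of $g$. By the character formula of \cite{DL}, $K$ is therefore uniform, and $\langle K,R_T\eta\rangle=\langle K|_T,\eta\rangle$. This pairing equals $\chi(2)^{c-2n}q^{-\nu-n/2}|T|^{-1}$ times a product of sums $S$, one for each quadratic algebra $A/A_0$ making up $T$.

Put $|A_0|=q^a$ and $\beta\coloneqq\widetilde\eta\cdot(\chi\circ\Nm_{A/\FF})$. Substituting $t=x/\bar x$ gives
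\[S=\sum_{\substack{x\in A^\times/A_0^\times\\x+\bar x\ne0}}\beta(x)^{-1}\chi^2\big(\Nm_{A_0/\FF}(x+\bar x)\big).\]
We compare this with the Gauss sum of $\beta$, summed first along the cosets of $A_0^\times$.
\begin{itemize}
\item Suppose $\chi^2\ne1$. Then the Gauss sum of $\beta$ is $S$ times the Gauss sum of $\chi^2\circ\Nm$ on $A_0$. Hence $S=\pm q^{a/2}\eps([\beta])\eps([\chi^2])^{-a}$, with the minus sign exactly when $A$ is not a field. The degrees $a$ add up to $n$, so \eqref{eq:phipair} gives (a).
\item Suppose $\chi^2=1$ and $A$ is a field. Then $\beta$ is trivial on $A_0^\times$. Choose $\varpi\ne0$ with $\bar\varpi=-\varpi$. For any character $\beta$ trivial on $A_0^\times$, summing along cosets gives
\begin{equation}\label{eq:stick}
\eps^*([\beta])=\begin{cases}-\beta(\varpi)&\text{if }\beta\ne1,\\|A_0|&\text{if }\beta=1.\end{cases}
\end{equation}
This is also the value of $S$. So for suitable $\kappa\ne0$ and $\gamma(\phi)=\eps^*(\phi\otimes[\chi])$, the uniform function $K-\kappa\Phi_\gamma$ is orthogonal to every $R_T\eta$ with $\rk T=0$. It is then a combination of the $R_T\eta$ with $\rk T>0$, which are orthogonal to cuspidal characters. This gives (b).\qedhere
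\end{itemize}
\end{proof}

\subsection{Two Perverse Sheaves}
Fix an unlinked $\tau$. Over a splitting field $\FF'$, the multiset $\phi_\tau$ is the parameter of a principal series. We write $K_{\FF'}$ and $\Phi_{\tau,\FF'}$ for the resulting functions on $G(\FF')$, formed with $\psi\circ\Tr$.

The next proposition is the main step. The way it uses cleanness and affineness follows the treatment of Whittaker averaging in \cite{BBM}.

\begin{proposition}\label{prop:pure}
There is a perverse sheaf $\mc K$ on $G^\circ$ over $\FF$, pure of weight $0$, whose trace function is $\pm K$ over $\FF$ and $\pm K_{\FF'}$ over every splitting field $\FF'$.
\end{proposition}
\begin{proof}
Extend $\mc C$ by zero to $\End(L_\Delta)$, and pull it back to $G^\circ\times N$ along $(g,u)\mapsto C(zgu)$. Tensor with $\lambda^*\mc L_{\psi^{-1}}$, and let $\mc K_1$ be the pushforward with compact support to $G^\circ$. With $d\coloneqq\dim N_\Delta$, set
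\[\mc K\coloneqq\mc K_1[2d+\dim U]\big(d+\tfrac12\dim U\big).\]
It has the stated trace functions by Lemma~\ref{lem:K}. Perversity and purity may be checked over a splitting field, so we work over one from now on. Let $Q\coloneqq\Stab_H(x_0)$, and define
\[\Omega\coloneqq\{h\in H:C(h)\text{ is invertible and fixes }x_0\}.\]
This is closed in the affine open set where $C(h)$ is invertible. It equals $UwQ$ for any $w\in\Omega$, where $U$ is the unipotent radical of $\Stab_H(L_\Delta)$. So $\Omega$ is smooth and affine of dimension $\dim U+\dim Q$. Let $\mc M$ be the pullback of $\mc L_\chi$ along $h\mapsto(C(h),x_0)$. By \eqref{eq:C}, $\Omega$ is stable under $Q$ on both sides, and $\mc M$ is equivariant against $(\chi_1,\ldots,\chi_k)$ on the right and against $(\chi_k^{-1},\ldots,\chi_1^{-1})$ on the left. The argument now has four steps.
\begin{enumerate}
\item We remove the flag from the definition of $\mc K_1$. By base change, $\mc K_1$ is pushed forward from the triples $(g,u,x)$ such that $C(zgu)$ is invertible and fixes the flag $x$ in $L_\Delta$. Right translation of $u$ by $\Stab_N(x)$ preserves these conditions and the sheaf $\mc L_\chi$. By the vanishing principle, only relevant $x$ contribute. So by Lemma~\ref{lem:relevant}(b), we may assume $x=u_1x_0$ for a unique $u_1\in N_\Delta$.

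Define $u_2\in N_\Delta$ by $u_2^\sharp=u_1^{-1}$, and put $u'\coloneqq(zg)^{-1}u_2(zg)uu_1$. Then $C(zgu')=u_1^{-1}C(zgu)u_1$ and $\lambda(u')=\lambda(u)$. This change of variables splits off the affine space $N_\Delta$. Hence $\mc K_1\cong\mc K_0[-2d](-d)$, where $\mc K_0$ is the pushforward with compact support of $\mc M(zgu)\otimes\mc L_{\psi^{-1}}(\lambda(u))$ from $\{(g,u):zgu\in\Omega\}$.

\item We show that $\mc M$ is \emph{clean}, meaning that its $!$- and $*$-extensions to $H$ agree. A boundary point $h$ of $\Omega$ has $hL_\Delta\cap L_\Delta\ne0$. Choose a maximal torus of $H$ fixing both $x_0$ and $hx_0$, and one of its eigenlines in this intersection. Let $\mathbb G_m$ act by $t$ on this line, by $t^{-1}$ on the dual eigenline, and trivially on the others. This subgroup lies in $Q\cap hQh^{-1}$, so it gives a subgroup of the stabilizer of $h$ in $Q\times Q$. The left and right characters restrict on it to some $\chi_i^{-1}$ and $\chi_j$. These differ because $\tau$ is unlinked, so the $*$-extension has zero stalk at $h$.

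\item Let $\mc D$ be the local system $\mc L_\chi\boxtimes\lambda^*\mc L_\psi$ on $QN\cong Q\times N$. It is also clean. Indeed, if $h$ is a boundary point of $QN$, then $h^{-1}x_0$ is not relevant by Lemma~\ref{lem:relevant}(c). The sheaf $\mc L_\chi$ is trivial on unipotent subgroups, so the vanishing principle applies to $\Stab_N(h^{-1}x_0)$.

\item The local system $\mc M\boxtimes\mc D$ descends to a local system $\mc E$ on $\Omega\times^QQN\cong\Omega\times N$. By the last two steps and the K\"unneth formula, $\mc E$ is clean in $H\times^QH$. The multiplication map $H\times^QH\to H$ is proper, so its restriction $\mathrm{mult}\colon\Omega\times N\to H$ satisfies
\[\mathrm{mult}_!\,\mc E\cong\mathrm{mult}_*\,\mc E.\]
The morphism $\mathrm{mult}$ is affine with smooth source. By Artin's vanishing theorem, this complex is perverse after a shift by $\dim\Omega+\dim N$. By \cite{De}, it has weights both $\le0$ and $\ge0$, so it is pure of weight $0$.

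Finally, $(p,g,u)\mapsto pzgu$ is an open immersion $Q\times G^\circ\times N\to H$, because $NG_2$ acts freely on $x_0$ with open orbit. On this open set, $\mathrm{mult}_!\,\mc E$ is the external product of $\mc K_0$ with rank one local systems of weight $0$ on $Q$ and $N$. Thus $\mc K_0$ is pure of weight $0$, and $\mc K_0[\dim\Omega-\dim Q]=\mc K_0[\dim U]$ is perverse. Step (1) now completes the proof.\qedhere
\end{enumerate}
\end{proof}

The second sheaf is an instance of the construction of Braverman and Kazhdan \cite{BK}; see also \cite{LL}.

\begin{proposition}\label{prop:bk}
There is a perverse sheaf $\mc A$ on $G^\circ$ over $\FF$, pure of weight $0$, whose trace function is $\pm\Phi_\tau$ over $\FF$ and $\pm\Phi_{\tau,\FF'}$ over every splitting field $\FF'$.
\end{proposition}
\begin{proof}
View $B^\times$ as a torus over $\FF$, and map $(B^\times)^{2n}$ to $\mathbb G_m^n$ by $(x_i,y_i)_i\mapsto(\Nm x_i/\Nm y_i)_i$. Let $\mc F$ be the pushforward with compact support of
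\[\mc L_{\theta^{-1}}\Big(\prod_ix_iy_i\Big)\otimes\mc L_\psi\Big(\sum_i\Tr(x_i+y_i)\Big).\]
Geometrically, $\mc F$ is an external product of $n$ hypergeometric complexes, whose two lists of characters are $\phi_\tau^{-1}$ and $\phi_\tau$. The lists are disjoint, so $\mc F[2nk]$ is perverse and pure of weight $2nk$ by \cite[Theorem~8.4.2]{Ka90}.

The construction is equivariant for signed permutations. So $\mc F$ is defined over $\FF$ on each maximal torus $T_w\subseteq A^\times$ of $G^\circ$, where its source becomes $(A\otimes B)^\times$. Its trace function $f_w$ therefore satisfies
\[\sum_{t\in T_w}f_w(t)\eta(t)^{-1}=(-1)^{r(w)}q^{nk}\eps([\widetilde\eta]\otimes\phi_\tau),\]
where $r(w)$ is the number of fields in $A\otimes B$. The sign $(-1)^{r(w)}$ is the $k$th power of the sign of Frobenius permuting the $2n$ geometric points of $A$. Also, $(-1)^{\rk T_w}$ is a fixed sign times $\det w$. So $(-1)^{r(w)+\rk T_w}$ is a fixed sign times a character $\sigma$ of $\mathsf W$ with $\sigma^2=1$, and \eqref{eq:phi} becomes
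\[\Phi_\tau=\pm\frac{q^{-\nu-nk}}{|\mathsf W|}\sum_{w\in\mathsf W}\sigma(w)R_{T_w}f_w.\]
The same computation applies over $\FF'$, with the same $\sigma$. By (I1) and (I2), we may take $\mc A$ to be the $\sigma$-isotypic summand of $(\Ind\mc F)[2\nu+2nk](\nu+nk)$.
\end{proof}

\subsection{Twists by \texorpdfstring{$\GL_k$}{GL(k)}}
To compare the two sheaves, we use the orthogonality theorem \cite[Theorem~1.7.2]{Ka05}. It concerns two perverse sheaves, pure of weight $0$, on a variety $X$ over a finite field. Suppose they have trace functions $t$ and $t'$, and that the geometrically irreducible perverse sheaves occur in them with multiplicities $a_i$ and $a_i'$. Then
\begin{equation}\label{eq:katz}
\limsup_{\FF'}\Big|\sum_{x\in X(\FF')}t(x)\overline{t'(x)}\Big|=\sum_ia_ia_i',
\end{equation}
where $\FF'$ runs through the finite extensions of the ground field.

\begin{theorem}\label{thm:kernel}
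Suppose $\tau$ is unlinked. Then $\mc K$ and $\mc A$ are geometrically irreducible and geometrically isomorphic, and $K=\kappa(\tau)\Phi_\tau$ with $|\kappa(\tau)|=1$. Consequently,
\[\Gamma(\pi\times\tau)=\kappa(\tau)\eps(\phi_\pi\otimes\phi_\tau)\]
for every irreducible $\pi$, and the functional equation holds exactly when $\phi_\pi$ and $\phi_\tau$ are disjoint.
\end{theorem}
\begin{proof}
Let $\FF'$ be a splitting field. Give each irreducible representation $\pi$ of $G(\FF')$ the mass $(\dim\pi)^2/|G(\FF')|$, so that the total mass is $1$. Call $\pi$ \emph{exceptional} if $\phi_\pi$ contains some $\chi_j$.

We first check that the exceptional mass tends to $0$ as $\FF'$ grows. By Plancherel's formula, the average of $|\Gamma(\pi\times\chi_j)|^2$ is the sum of the squared absolute values of the kernel \eqref{eq:jacobi}. This tends to $1$, because $\det(1+g)\ne0$ defines a dense open subset of $G^\circ$. On the other hand, Proposition~\ref{prop:k1} shows that $|\Gamma(\pi\times\chi_j)|^2$ is always at most $1$, and is at most $1/|\FF'|$ when $\chi_j\in\phi_\pi$. The claim follows.

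If $\pi$ is not exceptional, then every $\Gamma(\pi\times\chi_j)$ has absolute value $1$. By Lemma~\ref{lem:fe} and Propositions~\ref{prop:mult} and~\ref{prop:k1}, its gamma factor for $\phi_\tau$ over $\FF'$ is then $\kappa_{\FF'}\eps(\phi_\pi\otimes\phi_\tau)$. Here both factors have absolute value $1$, and $\kappa_{\FF'}$ does not depend on $\pi$. For exceptional $\pi$, the gamma factor and the Gauss sum have absolute value at most $1$. So Plancherel's formula shows that each of
\[\sum_g|K_{\FF'}(g)|^2,\qquad\sum_g|\Phi_{\tau,\FF'}(g)|^2,\qquad\Big|\sum_gK_{\FF'}(g)\overline{\Phi_{\tau,\FF'}(g)}\Big|\]
tends to $1$.

Now apply \eqref{eq:katz} over the smallest splitting field. The first two limits show that $\mc K$ and $\mc A$ are geometrically irreducible, and the third shows that they are geometrically isomorphic. Both sheaves are defined over $\FF$ and have weight $0$. Hence the Frobenius of $\FF$ acts on the line of geometric homomorphisms between them by a scalar of absolute value $1$. Taking traces over $\FF$ gives $K=\kappa(\tau)\Phi_\tau$. The assertion about the functional equation follows from Lemma~\ref{lem:fe}.
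\end{proof}

We end the section with the converse theorem.

\begin{corollary}\label{cor:converse}
Suppose $q^k\ge(2n+9)^2$, and let $\pi$ and $\pi'$ be irreducible. Then $\phi_\pi=\phi_{\pi'}$ if and only if $\Gamma(\pi\times\tau)=\Gamma(\pi'\times\tau)$ for every cuspidal $\tau$ of $\GL_k(\FF)$ which is not self-dual.
\end{corollary}
\begin{proof}
One direction is immediate from Theorem~\ref{thm:kernel}. For the other, suppose the gamma factors agree but $\phi_\pi\ne\phi_{\pi'}$. Cancelling common elements leaves disjoint parameters $[\alpha]$ and $[\alpha']$, attached to algebras $A$ and $A'$ of the same dimension $r$, where $1\le r\le2n$. Put $q_1\coloneqq q^k$ and $B\coloneqq\FF_{q_1}$. Summing over all characters $\theta$ of $B^\times$, consider
\[S\coloneqq\sum_\theta\eps([\alpha]\otimes[\theta])\overline{\eps([\alpha']\otimes[\theta])}.\]
By orthogonality of characters,
\[S=\pm(q_1-1)q_1^{-r}\sum_{x,y}\alpha(\Nm x)^{-1}\alpha'(\Nm y)\psi(\Tr x-\Tr y),\]
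where $x\in(A\otimes B)^\times$ and $y\in(A'\otimes B)^\times$ have the same norm to $B$. Geometrically, the cohomology computing this sum is a stalk of the hypergeometric sheaf of type $(r,r)$ with disjoint lists of characters. By \cite[Theorem~8.4.2]{Ka90}, it has dimension at most $r$ and weights at most $2r-1$. Hence $|S|\le2n\sqrt{q_1}$.

Now let $\theta$ correspond to a cuspidal $\tau$ which is not self-dual. By Theorem~\ref{thm:kernel}, the two Gauss sums in its term are equal. At least one has absolute value $1$ by disjointness, so the term equals $1$. At most $2\sqrt{q_1}$ characters are not regular, and at most $2\sqrt{q_1}$ are regular and self-dual. Their terms have absolute value at most $1$. Thus $q_1-1-8\sqrt{q_1}\le2n\sqrt{q_1}$, which contradicts $\sqrt{q_1}\ge2n+9$.
\end{proof}

\section{Eigenvalues for Self-Dual Twists}\label{sec:selfdual}
Until the final theorem, $\tau$ is a self-dual cuspidal representation with $k\ge2$. Then $k$ is even, $B$ is a field, and $\theta$ is trivial on the units of its subfield $B_0$ of order $q_0\coloneqq q^{k/2}$. We fix isomorphisms $\rho^*\cong\rho$, so that $M$ becomes an endomorphism.

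\subsection{Hecke Algebra Inputs}
We write $\rtimes$ for parabolic induction to an isometry group. The following facts come from \cite{Lu77,HL80}; the parameters are worked out in \cite[Section~7]{LS}.
\begin{enumerate}
\item[(H1)] The endomorphism algebra of $\tau^{\times b}\rtimes1$ is the Hecke algebra of type $B_b$, with parameter $q_0^2$ on the generators of $S_b$ and parameter $q_0$ on the remaining one. Its basis elements $T_w$ are nonzero multiples of the standard intertwining operators.
\item[(H2)] Let $\pi$ be cuspidal, and let $\mu$ be the multiplicity of $\theta$ in $\phi_\pi$. Then $\mu=r(r+1)/2$ for an integer $r\ge0$. The endomorphism algebra of $\tau\rtimes\pi$ has a basis $\{1,T\}$, where $T$ is supported on the open double coset and has eigenvalues $q_0^{2r+1}$ and $-1$.
\end{enumerate}
The references treat connected groups. Since $k$ is even, the relevant Weyl elements can be chosen to have determinant $1$ and to act trivially on the space carrying $\pi$. So the same relations hold for full orthogonal groups.

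The next statement is the counterpart, for $k\ge2$, of the spectra found in \cite{EL}. The same eigenvalues arise for Hermitian dual polar spaces \cite{St}, which have the same Hecke algebra.

\begin{proposition}\label{prop:spectrum}
The representation $I(\rho_b(\tau))$ is a sum of distinct irreducibles $I_{b,0},\ldots,I_{b,b}$. Up to a nonzero factor independent of $j$, the operator $M$ acts on $I_{b,j}$ by
\[\lambda_{b,j}\coloneqq(-1)^jq_0^{(b-j)^2+j(j-1)}.\]
Moreover, $\tau\otimes I_{b,j}$ occurs in a Jacquet module of $I_{b+1,i}$ only when $i\in\{j,j+1\}$.
\end{proposition}
\begin{proof}
Under (H1), our representation corresponds to the module induced from the index character of the Hecke algebra of $S_b$. This is the sum of the simple modules attached to the bipartitions $((b-j),(j))$, and the last claim is their branching rule.

Let $w_0$ and $w_1$ be the longest elements of $B_b$ and $S_b$. The operator $M$ is a multiple of the restriction of $T_{w_0}T_{w_1}^{-1}$, and $T_{w_1}$ acts on $I(\rho_b(\tau))$ by a scalar. The central element $T_{w_0}$ is a fixed multiple of the product of the Jucys--Murphy elements. In the seminormal form \cite[Chapter~10]{GP}, a box of content $a$ contributes $q_0\cdot q_0^{2a}$ to this product if it lies in the first partition, and $-q_0^{2a}$ if it lies in the second. Multiplying over the boxes gives $\lambda_{b,j}$.
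\end{proof}

\subsection{A Larger Space}
For cuspidal $\pi$, the space $J_\pi$ is an irreducible isotypic component by Proposition~\ref{prop:multone}, so it lies in a single $I_{c,j}$. To find $j$, we go one step up the tower of Ginzburg and Soudry \cite{GS}, which is studied locally in \cite{Hou}. There we can compare $M$ with the operator $T$ of (H2).

We mark the objects for $b=c+1$ with a superscript $+$. Thus $V^+=\ell\oplus V\oplus\ell'$, where $\ell$ and $\ell'$ are dual isotropic spaces of dimension $k$ and degree $0$. Let $\mc U$ and $\mc U'$ be the unipotent radicals of their stabilizers in $H^+$. Let $E\subseteq I(\rho^+)$ consist of the $\mc U$-fixed vectors on which $N\subseteq N^+$ acts by $\psi_N$. The following lemma is a form of root exchange.

\begin{lemma}\label{lem:exchange}
The orthogonal projection $\Pi\colon I(\rho^+)\to J^+$ restricts on $E$ to a nonzero multiple of an isometry.
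\end{lemma}
\begin{proof}
Put $R\coloneqq N^+\cap\mc U'$. We have $N^+=(N^+\cap\mc U)RN$, and $\lambda$ vanishes on the first two factors. So for $f,f'\in E$,
\[\langle\Pi f,\Pi f'\rangle=\frac1{|R|}\sum_{u\in R}\langle uf,f'\rangle.\]
It suffices to show that the terms with $u\ne1$ vanish.

Such a $u$ is given by a nonzero map $\xi\colon\ell\to V_{\ge1}$. It acts by $1+\xi$ on $\ell$ and by $1+\xi^\dagger$ on $V$, where $\xi^\dagger\colon V\to\ell'$ is minus the adjoint of $\xi$. Let $i\ge1$ be the lowest degree in which $\xi$ has a nonzero component. For any $\omega\colon\ell'\to W_{1-i}$, choose $a\in\mc U$ acting by $1+\omega+\zeta$ on $\ell'$ and by $1+\omega^\dagger$ on $V$, where $\zeta$ and $\omega^\dagger$ take values in $\ell$.

Since $W_{1-i}$ is orthogonal to $V_{\ge i}$, the element $a$ fixes $u\ell$ pointwise. Hence $u^{-1}au$ fixes $\ell$ pointwise, so it is the product of an element of $\mc U$ and an isometry of $V$. Multiplying out, this isometry is
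\[u_0=1+\omega\xi^\dagger-\xi\omega^\dagger-\xi\zeta\xi^\dagger.\]
The middle two terms raise degrees and are adjoint up to sign, and the last term raises degrees by at least $2$. Thus $u_0\in N$, and $\lambda(u_0)=\tr(\xi^\dagger e\omega)$. Now $e$ maps $W_{1-i}$ onto $W_{-i}$, where $\xi^\dagger$ is nonzero. So we can choose $\omega$ with $\psi_N(u_0)\ne1$, and then
\[\langle uf,f'\rangle=\langle auf,f'\rangle=\psi_N(u_0)\langle uf,f'\rangle\]
forces $\langle uf,f'\rangle=0$.
\end{proof}

The Jacquet module of $\rho_{c+1}(\tau)$ of type $(k,kc)$ is $\tau\otimes\rho_c(\tau)$. So the $\mc U$-fixed vectors supported on the Lagrangians $\ell\oplus L$ form a copy of $\tau\otimes I(\rho)$ inside $I(\rho^+)$. In particular, $\tau\otimes J\subseteq E$.

\begin{lemma}\label{lem:tower}
Let $\pi$ be cuspidal, and write $J_\pi\cong\pi_1\otimes\pi$. The $\pi_1$-isotypic part of $J^+$ under $G_1$ is isomorphic to $\pi_1\otimes(\tau\rtimes\pi)$ as a representation of $G_1\times G_2^+$. Under this isomorphism, $\Pi(\tau\otimes J_\pi)$ consists of the vectors supported on the identity coset.
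\end{lemma}
\begin{proof}
As $\pi_1$ is cuspidal, Lemma~\ref{lem:boundary}(a) shows that only the open Lagrangians of $V_0^+$ contribute. Each of these meets $W'^+$ in an isotropic space of dimension $k$, and $G_2^+$ permutes such spaces transitively. Those for which the intersection is $\ell$ are the $\ell\oplus\Lambda$ with $\Lambda\subseteq V_0$ open.

By Lemma~\ref{lem:exchange}, $\Pi$ embeds $\tau\otimes J_\Lambda$ in $J^+_{\ell\oplus\Lambda}$. By Lemma~\ref{lem:boundary}(b), the space $\Wh(\ell\oplus L_\Lambda)$ lies in $\tau\otimes\Wh(L_\Lambda)$, so this embedding is onto. Hence the open part of $J^+$ is induced from the representation $\tau\otimes\bigoplus_{\Lambda\text{ open}}J_\Lambda$ of $G_1\times\Stab_{G_2^+}(\ell)$. Taking $\pi_1$-isotypic parts completes the proof.
\end{proof}

\subsection{Gamma Factors of Cuspidal Representations}
We can now locate $J_\pi$.

\begin{theorem}\label{thm:location}
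Let $\pi$ be cuspidal, and let $\mu$ be the multiplicity of $\theta$ in $\phi_\pi$. Then $J_\pi\subseteq I_{c,j}$, where $j$ is the unique integer with
\[\frac{(c-2j)(c-2j+1)}2=\mu.\]
Moreover, $\Gamma(\pi\times\tau)=\kappa(\tau)(-q_0)^\mu$ for a constant $\kappa(\tau)\ne0$ independent of $\pi$.
\end{theorem}
\begin{proof}
Define $j$ by $J_\pi\subseteq I_{c,j}$. Choose a nonzero $f\in\tau\otimes J_\pi$, and put $f'\coloneqq\Pi f\ne0$. All Lagrangians in the support of $f$ contain $\ell$, so no two are transversal. Therefore $\langle M^+f,f\rangle=0$. Since $M^+$ preserves $E$ and commutes with $\Pi$, Lemma~\ref{lem:exchange} gives
\begin{equation}\label{eq:zero}
\langle M^+f',f'\rangle=0.
\end{equation}
By Lemma~\ref{lem:tower} and (H2), $M^+$ acts on $\pi_1\otimes(\tau\rtimes\pi)$ as a combination of $1$ and $T$. We have $\langle Tf',f'\rangle=0$ because $f'$ is supported on the identity coset. So \eqref{eq:zero} shows that $M^+$ acts there as a multiple of $T$, which is nonzero as $M^+$ is invertible. For the same reason, \eqref{eq:zero} shows that $f'$ is not an eigenvector. Thus $f'$ has nonzero components in two eigenspaces of $M^+$, whose eigenvalues have ratio $-q_0^{2r+1}$, with $r$ as in (H2).

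On the other hand, Proposition~\ref{prop:spectrum} places $f$, and hence $f'$, in $I_{c+1,j}\oplus I_{c+1,j+1}$. With $t\coloneqq c-2j$, we have
\[\frac{\lambda_{c+1,j}}{\lambda_{c+1,j+1}}=-q_0^{2t+1}.\]
It follows that $t\in\{r,-r-1\}$, so $t(t+1)/2=\mu$. Exactly one of these two values has the parity of $c$, which gives the uniqueness of $j$.

Because $k$ is even, $\Gamma(\pi\times\tau)$ is a fixed nonzero multiple of $\lambda_{c,j}$. Expanding $\mu=t(t+1)/2$ gives
\[(c-j)^2+j(j-1)=\mu+\binom c2\qquad\text{and}\qquad j\equiv\mu+\binom{c+1}2\pmod2.\]
So $\lambda_{c,j}$ is a fixed multiple of $(-q_0)^\mu$.
\end{proof}

It remains to recognize this number as a Gauss sum.

\begin{lemma}\label{lem:gauss}
For cuspidal $\pi$, we have $\eps^*(\phi_\pi\otimes\phi_\tau)=(-q_0)^\mu$.
\end{lemma}
\begin{proof}
The parameter $\phi_\pi$ is a union of parameters $[\alpha]$, where $\alpha$ is a character of a field $A=\FF_{q^{2a}}$ trivial on $\FF_{q^a}^\times$. Both sides are multiplicative, so we may treat a single $[\alpha]$.

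The algebra $A\otimes B$ is a product of $\gcd(2a,k)$ fields, and this number is even. The character $\beta\coloneqq(\alpha\circ\Nm)(\theta\circ\Nm)$ is trivial on the units fixed by the tensor product $\varsigma$ of the two involutions. The product of the two Galois groups is abelian and permutes the fields transitively. So $\varsigma$ either preserves every field or swaps them in pairs.

If $\theta\notin[\alpha]$, then $\beta$ is nontrivial on every field. If $\theta\in[\alpha]$, then $\theta^{q^a}=\theta^{-1}$, so $2a/k$ is an odd integer, and it is the multiplicity of $\theta$. In this second case, every field is isomorphic to $A$ and is preserved by $\varsigma$, and $\beta$ is trivial on exactly one of them.
\begin{itemize}
\item Suppose $\varsigma$ swaps the fields in pairs. A pair carries mutually inverse nontrivial characters $\beta_1^{\pm1}$, so it contributes $\beta_1(-1)$. This equals $1$ because $\alpha(-1)=\theta(-1)=1$.
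\item Suppose $\varsigma$ preserves every field, and choose $\varpi\in A^\times$ with $\bar\varpi=-\varpi$. By \eqref{eq:stick}, a field with character $\beta_1$ contributes $-\beta_1(\varpi\otimes1)$, times an extra factor $-q^a$ if $\beta_1=1$. The number of fields is even, so the first factors multiply to $\beta(\varpi\otimes1)=\alpha(\varpi^k)\theta(\Nm_{A/\FF}\varpi)=1$. The extra factor, when present, is $-q^a=(-q_0)^{2a/k}$.\qedhere
\end{itemize}
\end{proof}

We finish by combining the cases, with $\tau$ once again arbitrary.

\begin{theorem}\label{thm:cuspidal}
Let $\tau$ be any generic irreducible representation of $\GL_k(\FF)$. There is a constant $\kappa(\tau)\ne0$ such that, for every irreducible cuspidal $\pi$, the functional equation holds and
\[\Gamma(\pi\times\tau)=\kappa(\tau)\,\eps^*(\phi_\pi\otimes\phi_\tau).\]
\end{theorem}
\begin{proof}
Proposition~\ref{prop:multone} gives the functional equation and verifies the hypothesis of Proposition~\ref{prop:mult}. We may therefore assume that $\tau$ is cuspidal.
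\begin{itemize}
\item Suppose $\tau$ is not self-dual. Then it is unlinked, and Theorem~\ref{thm:kernel} applies. Every orbit in $\phi_\pi$ is stable under inversion, so $\phi_\pi$ and $\phi_\tau$ are disjoint, and $\eps=\eps^*$ on $\phi_\pi\otimes\phi_\tau$.
\item Suppose $\tau$ is self-dual and $k=1$. This is Proposition~\ref{prop:k1}(b).
\item Suppose $\tau$ is self-dual and $k\ge2$. This follows from Theorem~\ref{thm:location} and Lemma~\ref{lem:gauss}.\qedhere
\end{itemize}
\end{proof}

\end{document}
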